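\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\inlaw}{\overset{\mathcal L}{\longrightarrow}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Central and local limit theorems for eigenvalues\\ without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit laws of the moduli of the eigenvalues of an arbitrary random walk on $\GL_d(\R)$ with a moment of order two, and we prove the corresponding local limit theorem. No irreducibility or proximality is assumed. The same estimates give the strong law of large numbers under a moment of order one and, for strongly irreducible walks, a Berry--Esseen bound for the spectral radius with the classical rate.
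\end{abstract}

\noindent\textbf{Keywords}: Random matrix products, Spectral radius, Jordan projection, Local limit theorem\\
\textbf{AMS classification}: 60B15, 60F05, 60F15, 37H15.

\tableofcontents

\section{Statement of the results}

Give $V=\R^d$ its Euclidean norm. For $g\in\GL(V)$, let $\rho_1(g)\ge\dots\ge\rho_d(g)$ be the moduli of its eigenvalues, let $\rho=\rho_1$, and put $l(g)=\ln\max\{\|g\|,\|g^{-1}\|\}$. Let $\mu$ be a Borel probability measure on $\GL(V)$, $S$ its support and $\Gamma_\mu$ the semigroup generated by $S$. A \emph{moment of order $p$} means that $l^p$ is $\mu$-integrable. We study $L_n=X_n\cdots X_1$, where the $X_i$ are independent with law $\mu$. Under a moment of order one, the Lyapunov exponents are written $\lambda_1\ge\dots\ge\lambda_d$. The semigroup $\Gamma_\mu$ is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces.

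Aoun \cite{A} proved that $(\ln\rho(L_n)-n\lambda_1)/\sqrt n$ converges in law to a centered Gaussian of variance $\sigma_\mu^2>0$ when $\mu$ has a moment of order two and $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(V)$. He also treated all the eigenvalues when the Zariski closure of $\Gamma_\mu$ is connected and reductive, and he showed that in general there may be no limit at all. We remove the algebraic hypotheses, and we replace convergence in law by a local limit theorem, without raising the moment assumption.

For $y\in\R^d$ and a permutation $\varsigma$ of $\{1,\dots,d\}$, let $A_\varsigma y$ be the vector whose $k$-th coordinate is the mean of $y$ over the cycle of $\varsigma$ containing $k$. Let $y^\downarrow$ be obtained by sorting $y$ in decreasing order inside each group of indices with the same Lyapunov exponent.

\begin{theo}\label{clt}
Let $\mu$ be any probability measure on $\GL(V)$ with a moment of order two. There exist a centered Gaussian vector $Y\in\R^d$ (possibly degenerate), an integer $q\ge1$, a group of permutations $H$ and a permutation $\varsigma_0$ normalizing $H$, with $H$ and $\varsigma_0$ preserving $k\mapsto\lambda_k$, such that for every $j$,
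$$\left(\frac{\ln\rho_k(L_n)-n\lambda_k}{\sqrt n}\right)_{1\le k\le d}\inlaw (A_\varsigma Y)^\downarrow\qquad(n\to\infty,\ n\equiv j \bmod q),$$
where $\varsigma$ is uniform on $\varsigma_0^jH$ and independent of $Y$. In particular, if $\lambda_k$ is simple, the $k$-th coordinate is asymptotically Gaussian along the whole sequence.
\end{theo}

Periodicity, averaging and sorting all occur (Example \ref{ex}). Our main result, Theorem \ref{general}, is the local version of Theorem \ref{clt}, again for every $\mu$ with a moment of order two. Its statement needs some notation, so we give here its form under the hypotheses of \cite{A}.

\begin{theo}\label{llt}
Assume that $\mu$ has a moment of order two and that $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(V)$. Then for all $a<b$,
$$\sup_{t\in\R}\left|\sigma_\mu\sqrt{2\pi n}\;\p\big(\ln\rho(L_n)-n\lambda_1\in t+[a,b]\big)-(b-a)\,e^{-t^2/(2n\sigma_\mu^2)}\right|\longrightarrow0 .$$
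\end{theo}

\begin{theo}\label{lltsl}
Assume that $\mu$ has a moment of order two and that $\Gamma_\mu$ is Zariski dense in $\mathrm{SL}_d(\R)$. There is a centered Gaussian density $p$ on $\fa=\{y\in\R^d;\ \sum y_k=0\}$ such that, for every continuous compactly supported $\varphi$ on $\fa$,
$$\sup_{v\in\fa}\left|n^{(d-1)/2}\,\E\,\varphi\big((\ln\rho_k(L_n)-n\lambda_k)_k-v\big)-p\big(v/\sqrt n\big)\int_\fa\varphi\right|\longrightarrow0 .$$
\end{theo}

\begin{remark}
Local limit theorems for norms, Cartan projections and coefficients are known under an exponential moment \cite{LP,BQbook,DKW2,GQX}. Under a moment of order two, the closest result we know is that of Dinh, Kaufmann and Wu \cite{DKW1} for the norm cocycle on $\mathrm{SL}_2(\mathbb C)$. We know of no earlier local limit theorem for the eigenvalues of general invertible matrices, even with an exponential moment. Barrientos and Malicet \cite{BM} obtain limit theorems for norms without irreducibility, assuming an exponential moment and $\lambda_1>\lambda_2$.
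\end{remark}

The method has two further consequences.

\begin{theo}\label{lln}
If $\mu$ is any probability measure on $\GL(V)$ with a moment of order one, then $\frac1n\ln\rho_k(L_n)\to\lambda_k$ almost surely, for every $k$.
\end{theo}

Aoun and Sert \cite{AS} proved this under a moment of order two. Under a moment of order one they proved convergence in probability and left the strong law open. P\'eneau \cite{P} settled it for the spectral radius of strongly irreducible and proximal walks.

\begin{theo}\label{be}
Assume that $\mu$ has a moment of order one and that $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(V)$. Then
\begin{equation}\label{compare}
\sup_{t\in\R}\big|\p(\ln\rho(L_n)\le t)-\p(\ln\|L_n\|\le t)\big|=O(n^{-1/2}).
\end{equation}
If $\mu$ has a moment of order $2+\delta$ with $0<\delta\le1$, and $\Phi$ is the standard normal distribution function, then
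\begin{equation}\label{berry}
\sup_{t\in\R}\big|\p\big(\ln\rho(L_n)-n\lambda_1\le t\sigma_\mu\sqrt n\big)-\Phi(t)\big|=O(n^{-\delta/2}).
\end{equation}
\end{theo}

The bound \eqref{berry} combines \eqref{compare} with the Berry--Esseen theorem for the norm in the recent preprint of Cai, Shao, Xiao and Zhang \cite{CSXZ}, which is used nowhere else. The earlier bounds that we know for the spectral radius of invertible matrices lose at least a factor $\ln n$, even with an exponential moment \cite{CDMP,DKW2}.

\begin{remark}
The moment assumptions of Theorems \ref{clt} and \ref{lln} are necessary already for $d=1$. Both theorems apply to $\GL_d(\mathbb C)\subset\GL_{2d}(\R)$.
\end{remark}

\begin{remark}
The idea of locating many aligned Schottky elements in a random word, without moment assumption, is Gou\"ezel's pivoting technique \cite{Go}. It was applied to translation lengths by Choi \cite{Ch} and to linear groups by P\'eneau \cite{P}. Schottky families of matrices go back to Abels, Margulis and Soifer \cite{AMS}. We use a cyclic variant, in which misaligned elements are deleted in pairs and the deletions are counted by a Peierls argument. The surviving elements can then be resampled independently. This permits a transfer operator estimate in the spirit of Le Page \cite{LP}, with a frequency-dependent norm as in Dolgopyat's method.
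\end{remark}

\section{Preliminary reduction}

Here we state the general local limit theorem and reduce all our results to Theorem \ref{key}, an estimate which needs no moment. We refer to \cite[Part II]{BQbook} for reductive groups.

Replacing $V$ by the direct sum of its composition factors under $\Gamma=\Gamma_\mu$ changes no eigenvalue and preserves moment assumptions. We may therefore assume that the Zariski closure $G$ of $\Gamma$ in $\GL(V)$ is reductive. Let $G^0$ be its Zariski identity component and $\tau:G\to F=G/G^0$ the projection. The walk $\tau(L_n)$ is irreducible on the finite group $F$. Hence there are a normal subgroup $F_0$ and an element $f_0$, with $F/F_0$ cyclic of some order $q$ and generated by $f_0$, such that $\tau(L_n)$ lies in $f_0^nF_0$ and is asymptotically uniform on this coset.

Let $\fa$ be the Lie algebra of a maximal split torus of $G^0$ and $\fa^+$ a closed Weyl chamber. We assume $\fa\ne0$, since otherwise all eigenvalues have modulus one. Write $\fa=\fa_s\oplus\fz$, where $\fa_s$ is the part in the derived algebra and $\fz$ the central part. Every $f\in F$ has a representative normalizing $\fa$ and $\fa^+$, and this defines a linear action of $F$ on $\fa$ preserving $\fa_s$ and $\fz$. In any linear representation of $F$, we write
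$$\pi_f=\frac1{|F|}\sum_{k=0}^{|F|-1}f^k$$
for the projection onto the fixed vectors of $f$.

We extend the Jordan projection $\ell:G^0\to\fa^+$ to $G$ by $\ell(g)=\ell(g^{|F|})/|F|$. Then $\ell(\gamma g\gamma^{-1})=\tau(\gamma)\ell(g)$, so $\ell(g)$ is fixed by $\tau(g)$. The $\fz$-component $z$ of $\ell$ is a homomorphism on $G^0$. If $\omega_1,\dots,\omega_d$ are the weights of $\fa$ in $V$, with multiplicity, then the $\ln\rho_k(g)$ are the numbers $\omega_k(\ell(g))$, up to order.

There are irreducible proximal representations $V_1,\dots,V_r$ of $G^0$ whose highest weights $\chi_1,\dots,\chi_r$ form a basis of $\fa^*$: take those of Tits together with characters. Induce them to $G$ and take the direct sum. This gives a representation
$$W=\bigoplus_{i\in I}W_i,\qquad I=F\times\{1,\dots,r\},\qquad gW_i=W_{\tau(g)i},$$
where $F$ acts on $I$ by left multiplication. Each $W_i$ is irreducible and proximal under $G^0$, and $\ln\rho(g|_{W_{(f,j)}})=\chi_j(f^{-1}\ell(g))$ for $g\in G^0$. Let $F$ act on $\R^I$ by $(fy)_i=y_{f^{-1}i}$. We identify $\fa$ with a subspace of $\R^I$ through the equivariant injection $y\mapsto(\chi_j(f^{-1}y))_{(f,j)}$. Thus
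$$\ell(g)_i=\ln\rho(g|_{W_i})\qquad(g\in G^0).$$
On $\R^I$ we use the standard scalar product, the sup norm $\|y\|_\infty$, and the norm $|\theta|=\sum_i|\theta_i|$. Choose a Euclidean norm on $W$ making the $W_i$ orthogonal, and set, for $g\in G$,
$$\kappa(g)=\big(\ln\|g|_{W_i}\|\big)_{i\in I},\qquad l_W(g)=\ln\max\{\|g\|_W,\|g^{-1}\|_W\}.$$
Since $W$ is an algebraic representation, $l_W\le C(1+l)$.

Let $\Delta$ be the closed subgroup of $\fa$ generated by the differences $\ell(h)-\ell(h')$ with $h,h'\in S^n\cap G^0$ and $n\ge1$. Let $E$ be its linear span, and put
$$\Delta^\perp=\{\theta\in E;\ \langle\theta,\Delta\rangle\subset2\pi\Z\},\qquad \Delta_f=\overline{\pi_f\Delta},\qquad E_f=\pi_fE,\qquad r_f=\dim E_f .$$
Let $m_f$ be the Haar measure of $\Delta_f$ which gives large balls asymptotically their Lebesgue volume in $E_f$. The next lemma is proved in Section \ref{estimates}.

\begin{lemma}\label{delta}
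The group $\Delta$ contains $\fa_s$ and is $F$-invariant. For all $n$ and $f$, the set $\ell(S^n\cap\tau^{-1}(f))$ lies in a single coset $\Lambda_{n,f}$ of $\Delta_f$.
\end{lemma}

\begin{theo}\label{general}
Let $\mu$ be as above.
\begin{enumerate}
\item If $\mu$ has a moment of order one, $\ell(L_n)/n$ converges almost surely to an $F$-fixed vector $\lambda\in\fa$.
\item If $\mu$ has a moment of order two, there is a centered Gaussian vector $Z\in\fa$ with the following properties. Fix $f\in F$ and let $n\to\infty$ among the integers with $f\in f_0^nF_0$. Conditionally on $\tau(L_n)=f$, the vector $(\ell(L_n)-n\lambda)/\sqrt n$ converges in law to $\pi_fZ$. This limit has a density $p_f$ on $E_f$, and for every $\varphi\in C_c(\Delta_f)$,
$$\sup_{v\in\Lambda_{n,f}}\left|n^{r_f/2}\,\E\big[\varphi(\ell(L_n)-v)\,\big|\,\tau(L_n)=f\big]-p_f\Big(\frac{v-n\lambda}{\sqrt n}\Big)\int\varphi\,dm_f\right|\longrightarrow0 .$$
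Here $p_f$ is extended to $\fa$ by orthogonal projection onto $E_f$.
\end{enumerate}
\end{theo}

When $G^0$ is semisimple, $\Delta_f$ is the whole space of fixed vectors of $f$. In particular Theorem \ref{lltsl} is the case $G=\mathrm{SL}_d(\R)$. Everything rests on the following statement.

\begin{theo}\label{key}
Make no moment assumption. Let $\Theta\subset E$ be compact with $\Theta\cap\Delta^\perp\subset\{0\}$. There exist $C,c>0$ and a non-increasing function $\Psi$ on $(0,\infty)$, tending to $0$ at infinity and integrable if $\mu$ has a moment of order one, with the following property. For each $n$, one can realize $L_n$ on a probability space with a sub-$\sigma$-field $\mathcal G_n$ for which $\tau(L_n)$ is measurable, in such a way that:
\begin{enumerate}
\item[(i)] there is a $\mathcal G_n$-measurable variable $D_n$ with $\p(D_n>t)\le\Psi(t)$ and
$$\|\ell(L_n)-\pi_{\tau(L_n)}\kappa(L_n)\|_\infty\le D_n;$$
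\item[(ii)] there is an event $\Omega_n\in\mathcal G_n$, with $\p(\Omega_n^c)\le Ce^{-cn}$, on which
$$\big|\E\big[e^{\ii\langle\theta,\ell(L_n)\rangle}\,\big|\,\mathcal G_n\big]\big|\le Ce^{-cn|\theta|^2}\quad\text{for all $\theta\in\Theta$ fixed by $\tau(L_n)$.}$$
\end{enumerate}
\end{theo}

Two lemmas are needed to apply it. The first relies on the central limit theorem of Benoist and Quint \cite[Theorem 4.11]{BQclt}: \emph{if a random walk on $\prod_i\GL(W_i)$ has a moment of order two and is strongly irreducible on each $W_i$, then the vector of logarithms of its norms, centered by the top Lyapunov exponents and divided by $\sqrt n$, converges in law to a centered Gaussian vector.}

\begin{lemma}\label{norms}
If $\mu$ has a moment of order one, $\kappa(L_n)/n$ converges almost surely to an $F$-fixed vector $\lambda\in\R^I$. If $\mu$ has a moment of order two, $(\kappa(L_n)-n\lambda)/\sqrt n$ converges in law to a centered Gaussian vector $Z$, and is asymptotically independent of $\tau(L_n)$.
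\end{lemma}

\begin{proof}
Let $O\subset I$ be an $F$-orbit with its uniform measure. The skew product $((X_k)_k,i)\mapsto((X_{k+1})_k,\tau(X_1)i)$ on $G^{\mathbb N}\times O$ is ergodic, because $\tau(S)$ generates $F$. The functions $\kappa(L_n)_i$ are subadditive over it, so Kingman's theorem gives the first claim.

The operator $e^{-\lambda}$ acting by $e^{-\lambda_i}$ on $W_i$ commutes with $G$. Put $\tilde L_n=e^{-n\lambda}L_n$, acting on $W$. Then $\kappa(\tilde L_n)=\kappa(L_n)-n\lambda$ and $\ln\|\tilde L_n\|=o(n)$ almost surely. Let $t_k$ be the $k$-th return time of $\tau(L_n)$ to the identity. Its increments are i.i.d., with mean $|F|$ and exponential tails. The sequence $\tilde L_{t_k}$ is a random walk on $\prod\GL(W_i)$ with zero top exponents, and it has a moment of order two by Wald's identities. Up to scalars on each $W_i$, its semigroup contains $\Gamma\cap G^0$, which is Zariski dense in $G^0$. It is thus strongly irreducible on each $W_i$, and $\kappa(\tilde L_{t_k})/\sqrt{k|F|}$ converges in law to a centered Gaussian vector $Z$.

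Fix $A>0$ and let $k_\pm=\lfloor n/|F|\pm A\sqrt n\rfloor$. For large $n$, outside an event of probability $O(A^{-2})$,
$$n-2|F|A\sqrt n\le t_{k_-}\le n\le t_{k_+}\le n+2|F|A\sqrt n .$$
Also $\max_{j\le2|F|A\sqrt n}\ln^+\|\tilde L_j\|=o(\sqrt n)$ almost surely. Use the Markov property at the times $t_{k_-}$ and $n$, and submultiplicativity. Outside the same event we get, coordinate by coordinate,
$$\kappa(\tilde L_{t_{k_+}})-o_\p(\sqrt n)\le\kappa(\tilde L_n)\le\kappa(\tilde L_{t_{k_-}})+o_\p(\sqrt n).$$
Divided by $\sqrt n$, both bounds converge in law to $Z$. Comparing joint distribution functions and letting $A\to\infty$ gives $\kappa(\tilde L_n)/\sqrt n\inlaw Z$.

Finally, let $n_1=n-\lfloor n^{1/4}\rfloor$. Then $\kappa(\tilde L_n)-\kappa(\tilde L_{n_1})=O_\p(n^{1/4})$. Given $X_1,\dots,X_{n_1}$, the law of $\tau(L_n)$ is uniformly close to the uniform law on $f_0^nF_0$. This proves the asymptotic independence.
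\end{proof}

The second lemma is the classical Fourier inversion argument of Stone (see \cite[Chapter 10]{Br}).

\begin{lemma}\label{stone}
Let $\Lambda$ be a closed subgroup spanning $\R^r$, with Haar measure $m$ normalized as above. Let $\xi_n$ be $\Lambda$-valued random variables such that $(\xi_n-b_n)/\sqrt n$ converges in law to a centered Gaussian vector. Assume that on every compact $\Theta\subset\R^r$ with $\Theta\cap\Lambda^\perp\subset\{0\}$ there is a bound $|\E e^{\ii\langle\theta,\xi_n\rangle}|\le Ce^{-cn|\theta|^2}$. Then the limit has a density $p$, and for every $\varphi\in C_c(\Lambda)$,
$$\sup_{v\in\Lambda}\Big|n^{r/2}\E\varphi(\xi_n-v)-p\big((v-b_n)/\sqrt n\big)\int\varphi\,dm\Big|\longrightarrow0 .$$
\end{lemma}

\begin{proof}
The bound at $\theta/\sqrt n$ shows that the limit is non-degenerate. After a linear change of variables, $\Lambda=\R^a\times\Z^{r-a}$. Suppose first that $\varphi$ is continuous and integrable, and that its Fourier transform on $\R^a\times(\R/2\pi\Z)^{r-a}$ is supported in the image of $\Theta=[-T,T]^a\times[-\pi,\pi]^{r-a}$. Then
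$$n^{r/2}\E\varphi(\xi_n-v)=\frac1{(2\pi)^r}\int_{\sqrt n\,\Theta}\hat\varphi\big(\theta/\sqrt n\big)\,\E\big[e^{\ii\langle\theta,\xi_n-b_n\rangle/\sqrt n}\big]\,e^{-\ii\langle\theta,v-b_n\rangle/\sqrt n}\,d\theta .$$
The integrand is dominated by a multiple of $e^{-c|\theta|^2}$, and $v$ enters only through a factor of modulus one. Dominated convergence gives the claim, uniformly in $v$. Any real $\varphi\in C_c(\Lambda)$ lies between two such functions with arbitrarily close integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} modulo Theorem \ref{key}]
Under a moment of order one, $\sum_n\Psi(\eps n)<\infty$ for every $\eps>0$. By (i) and the Borel--Cantelli lemma, $\ell(L_n)-\pi_{\tau(L_n)}\kappa(L_n)=o(n)$ almost surely. Since $\pi_f\lambda=\lambda$ for all $f$, Lemma \ref{norms} gives part 1.

By (i) again, $\ell(L_n)-n\lambda=\pi_{\tau(L_n)}(\kappa(L_n)-n\lambda)+O_\p(1)$. Lemma \ref{norms} gives the conditional convergence to $\pi_fZ$, and the case $f=1$ shows that $Z\in\fa$.

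Choose $x_n\in\Lambda_{n,f}$. Conditionally on $\tau(L_n)=f$, the variable $\xi_n=\ell(L_n)-x_n$ lies in $\Delta_f$. So the component of $\pi_fZ$ orthogonal to $E_f$ is constant, hence zero. For $\theta\in E_f$ we have $\langle\theta,\pi_fy\rangle=\langle\theta,y\rangle$, so the annihilator of $\Delta_f$ in $E_f$ is $\Delta^\perp\cap E_f$. Since $\p(\tau(L_n)=f)\to1/|F_0|$, and $e^{-cn}\le e^{-c'n|\theta|^2}$ for bounded $\theta$, (ii) provides the bound required in Lemma \ref{stone}. That lemma, with $b_n$ the projection of $n\lambda-x_n$ on $E_f$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{lln} and \ref{clt}]
Number the weights so that $\omega_k(\lambda)$ is non-increasing. Theorem \ref{general} gives $\frac1n\ln\rho_k(L_n)\to\omega_k(\lambda)$ almost surely. The limit in probability is $\lambda_k$ by the weak law of \cite{AS}. So $\omega_k(\lambda)=\lambda_k$, and Theorem \ref{lln} follows.

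The group $F$ permutes the weights and preserves their multiplicities. We can thus let it act on $\{1,\dots,d\}$ so that $\omega_{fk}=\omega_k\circ f^{-1}$. This action preserves $k\mapsto\lambda_k$. Let $H$ and $\varsigma_0$ be the images of $F_0$ and $f_0$, and let $Y=(\omega_k(Z))_k$. Then $(\omega_k(\pi_fZ))_k=A_fY$. Hence $y^{(n)}=\big((\omega_k(\ell(L_n))-n\lambda_k)/\sqrt n\big)_k$ converges in law to $A_\varsigma Y$ along each residue class modulo $q$. With probability tending to one, the vector in Theorem \ref{clt} equals $(y^{(n)})^\downarrow$, and $y\mapsto y^\downarrow$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorems \ref{llt} and \ref{be}]
Here $G^0$ is irreducible on $V$. View its highest weight as a vector $\chi\in\fa$. Then $\ln\rho(g)=\langle\chi,\ell(g)\rangle$ on $G$, and $\chi$ is $F$-fixed because $\rho$ is invariant under conjugation.

The weight $\chi$ does not vanish on $\fa_s$. Otherwise the elements of $\exp\fa_s$ would have determinant and spectral radius one, and would be trivial. As $\exp\fz$ acts by scalars, the Cartan decomposition would make $G$ bounded in $\mathrm{PGL}(V)$.

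Let $\chi'$ be the orthogonal projection of $\chi$ on $E$. By Lemma \ref{delta}, $\chi'$ is $F$-fixed, $u\chi'\notin\Delta^\perp$ for $u\neq0$, and $\langle\chi-\chi',\ell(L_n)\rangle$ depends only on $n$ and $\tau(L_n)$. Theorem \ref{key} with $\Theta=[-T,T]\chi'$ thus gives, on $\Omega_n$,
\begin{equation}\label{fourierrho}
\big|\E\big[e^{\ii u\ln\rho(L_n)}\,\big|\,\mathcal G_n\big]\big|\le Ce^{-cnu^2}\qquad(|u|\le T).
\end{equation}
Under a moment of order two, $(\ln\rho(L_n)-n\lambda_1)/\sqrt n\inlaw\langle\chi,Z\rangle$, since $\langle\chi,\pi_fZ\rangle=\langle\chi,Z\rangle$ for all $f$. Lemma \ref{stone} with $\Lambda=\R$ proves Theorem \ref{llt}, after squeezing the indicator of $[a,b]$ between continuous functions.

Every $g\in G$ can be written $k\exp(y)k'$ with $y\in\fa^+$, $k'\in G^0$, and $k,k'$ in a fixed compact set. Then $\kappa(g)=y+O(1)$ and $\ln\|g\|=\langle\chi,y\rangle+O(1)$. By (i),
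$$0\le\ln\|L_n\|-\ln\rho(L_n)\le C(1+D_n).$$
Esseen's inequality states that $\sup_t\p(\xi\in[t,t+1])\le C\int_{-1}^1|\E e^{\ii u\xi}|\,du$ for any real random variable $\xi$. By \eqref{fourierrho}, on $\Omega_n$ the conditional probability that $\ln\rho(L_n)$ lies in a given unit interval is $O(n^{-1/2})$. Since $D_n$ is $\mathcal G_n$-measurable,
$$\p\big(\ln\rho(L_n)\le t<\ln\|L_n\|\big)\le\p(\Omega_n^c)+Cn^{-1/2}\,\E(1+D_n).$$
As $\E D_n\le\int\Psi$, this proves \eqref{compare}.

By \cite[Theorem 2.1]{CSXZ}, the bound \eqref{berry} holds with $\|L_n\|$ in place of $\rho(L_n)$ when $d\ge2$ and $\Gamma_\mu$ is strongly irreducible and proximal. So \eqref{compare} gives \eqref{berry} in that case. In general, \cite[Lemma 4.13]{BQclt} provides $p\ge1$ and a strongly irreducible proximal subrepresentation $\varrho$ of $\bigwedge^pV$ with $\|\varrho(g)\|\asymp\|g\|^p$ on $\Gamma$. Taking powers gives $\rho(\varrho(g))=\rho(g)^p$. Its dimension is at least two: otherwise $\rho$ would be multiplicative on $\Gamma$, contradicting Benoist's theorem quoted below, since $\chi$ is non-zero on $\fa_s$. We conclude by applying the proximal case to $\varrho_*\mu$.
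\end{proof}

\section{Estimates without moment assumption}\label{estimates}

In this section we build finitely many nearly rank one elements of $\Gamma$, called markers. They can be exchanged inside a product with a prescribed effect on its eigenvalues.

Recall that $g\in G^0$ is \emph{loxodromic} if $\ell(g)$ lies in the interior of $\fa^+$. It is then proximal on every $W_i$. We use two facts about a Zariski dense subsemigroup of $G^0$. First, it contains loxodromic elements \cite[Chapter 6]{BQbook}. Second, we have Benoist's density theorem (\cite{B}, in the form of \cite[Theorem 7.4]{BQbook}, applied in the adjoint group): \emph{the vectors $\ell(hh')-\ell(h)-\ell(h')$, for $h,h',hh'$ loxodromic in the subsemigroup, generate a dense subgroup of $\fa_s$.}

Elements of $\Gamma$ are now regarded as words in $S$, and $|h|$ is the length of $h$. Fix a loxodromic word $g_0\in G^0$, of length $n_0$. After squaring it, we have
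$$e^{-k\ell(g_0)_i}g_0^k|_{W_i}\longrightarrow v_i\otimes\phi_i,\qquad v_i\in W_i,\quad\phi_i\in W_i^*,\quad\phi_i(v_i)=1 .$$
Let $\Gamma_1$ be the semigroup of words which lie in $G^0$ and have length divisible by $n_0$. Its Zariski closure is a group containing all $n_0|F|$-th powers in $G$, hence a neighborhood of the identity. So $\Gamma_1$ is Zariski dense in $G^0$. As $G^0$ is Zariski connected and irreducible on each $W_i$, we obtain:
\begin{itemize}
\item[$(*)$] finitely many conditions $\phi(\gamma v)\ne0$, each with $v\in W_i\setminus\{0\}$ and $\phi\in W_i^*\setminus\{0\}$ for some $i$, can be satisfied by a single $\gamma\in\Gamma_1$.
\end{itemize}
Call $h\in\Gamma_1$ \emph{admissible} if $\phi_i(hv_i)\ne0$ for all $i$, and then set
$$\psi(h)=\big(\ln|\phi_i(hv_i)|\big)_{i\in I}-\frac{|h|}{n_0}\ell(g_0)=\lim_{k\to\infty}\Big(\ell(g_0^khg_0^k)-\ell\big(g_0^{2k+|h|/n_0}\big)\Big).$$
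The second expression shows that $\psi(h)\in\Delta$, with $\fz$-component $z(h)-\frac{|h|}{n_0}z(g_0)$.

\begin{lemma}\label{generate}
The vectors $\psi(h)$ generate a dense subgroup of $\Delta$, and $\fa_s\subset\Delta$.
\end{lemma}

\begin{proof}
Let $\Delta'\subset\Delta$ be the closed group they generate, and let $h\in\Gamma_1$ be loxodromic. Up to sign, $e^{-k\ell(h)_i}h^k|_{W_i}$ tends to a rank one operator $v_i'\otimes\phi_i'$. By $(*)$ there are $\gamma,\gamma'\in\Gamma_1$ with $\phi_i(\gamma v_i')\,\phi_i'(\gamma'v_i)\ne0$ for all $i$. Then $\gamma h^k\gamma'$ is admissible for large $k$, and
$$\psi(\gamma h^{k+1}\gamma')-\psi(\gamma h^k\gamma')\longrightarrow\ell(h)-\frac{|h|}{n_0}\ell(g_0).$$
So this limit lies in $\Delta'$. Lengths are additive, hence $\ell(hh')-\ell(h)-\ell(h')\in\Delta'$ whenever $h,h',hh'$ are loxodromic in $\Gamma_1$. Benoist's theorem gives $\fa_s\subset\Delta'$.

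Now let $h,h'\in S^n\cap G^0$. By $(*)$, choose $\gamma\in\Gamma_1$ such that $\gamma h^{n_0-1}h$ and $\gamma h^{n_0-1}h'$ are admissible. The difference of their images under $\psi$ has $\fz$-component $z(h)-z(h')$. Thus $\ell(h)-\ell(h')\in\Delta'+\fa_s=\Delta'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{delta}]
Write $m=|F|$. By Lemma \ref{generate}, $\Delta$ is topologically generated by $\fa_s$ and the vectors $z(h)-z(h')$ with $h,h'\in S^n\cap G^0$. For $\gamma\in\Gamma$ we have
$$\tau(\gamma)\big(z(h)-z(h')\big)=z(\gamma h\gamma^{m-1})-z(\gamma h'\gamma^{m-1})\in\Delta .$$
So $\Delta$ is $F$-invariant.

Let $h,h'\in S^n\cap\tau^{-1}(f)$ and $u=h'^{-1}h\in G^0$. Then $z(u)=z(h'^{m-1}h)-z(h'^m)\in\Delta$. Expanding $h^m=(h'u)^m$ gives $z(h^m)-z(h'^m)=\sum_{k<m}f^{-k}z(u)=m\,\pi_fz(u)$. Hence $\ell(h)-\ell(h')\in\pi_fz(u)+\fa_s$. This vector is fixed by $f$, so it lies in $\pi_f\Delta$.
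\end{proof}

We now make four choices, in this order.

\medskip\noindent\textbf{Types.} Let $M=2^{11}|I|\dim W$. By $(*)$ and induction, choose $\gamma_\alpha,\gamma_\alpha'\in\Gamma_1$, for $1\le\alpha\le M$, with the following property. For each $i$, any $\dim W_i$ of the unit vectors $v_i^\alpha=\gamma_\alpha v_i/\|\gamma_\alpha v_i\|$ are linearly independent, and so are any $\dim W_i$ of the unit forms $\phi_i^\alpha=\phi_i\gamma'_\alpha/\|\phi_i\gamma_\alpha'\|$.

For a linear map $w:W_i\to W_{i'}$ of norm one, at most $2M\dim W$ of the $M^2$ numbers $|\phi_{i'}^\alpha(wv_i^{\alpha'})|$ vanish. By compactness there is $\eps\in(0,1)$, independent of $w,i,i'$, such that at most $2M\dim W$ of them are less than $\eps$. Say that $w\in G$ is \emph{$(\alpha,\alpha')$-good} if
$$\big|\phi^\alpha_{\tau(w)i}(wv_i^{\alpha'})\big|\ge\eps\,\|w|_{W_i}\|\qquad\text{for all }i\in I .$$
We have shown that
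\begin{equation}\label{schottky}
\text{each $w\in G$ is $(\alpha,\alpha')$-good for all but a proportion at most $2^{-10}$ of the pairs $(\alpha,\alpha')$.}
\end{equation}

\noindent\textbf{Switches.} Let $\Theta$ be as in Theorem \ref{key}. Replacing it by $F\Theta$, we assume that it is $F$-invariant. There are admissible words $h_1,\dots,h_J$, with $J\ge1$, and $c_0>0$ such that the vectors $\beta_j=\psi(h_j)$ satisfy
\begin{equation}\label{nonlattice}
\max_{1\le j\le J}\big|e^{\ii\langle\theta,\beta_j\rangle}-1\big|\ge c_0|\theta|\qquad(\theta\in\Theta).
\end{equation}
Indeed, near $0$ it suffices that the $\beta_j$ span $E$. Away from $0$ we use $\theta\notin\Delta^\perp$, Lemma \ref{generate} and compactness. Put $h_0=g_0$ and $\beta_0=\psi(g_0)=0$.

\medskip\noindent\textbf{Precision.} Let $K=12/\eps$, and fix $\zeta>0$ with
\begin{equation}\label{zeta}
\zeta\le\eps^2/128,\qquad (8\zeta/\eps)(1+4K)\le c_0/4 .
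\end{equation}

\noindent\textbf{Markers.} Let $b$ be a large multiple of $n_0$. For each $\alpha$ and $0\le j\le J$, form the word $s=\gamma_\alpha g_0^kh_jg_0^{k'}\gamma_\alpha'$ of length $b$ with $|k-k'|\le1$. If $b$ is large enough, then for all $i$ and suitable signs,
\begin{equation}\label{marker}
\big\|e^{-(a^\alpha+\beta_j)_i}\,s|_{W_i}\pm v_i^\alpha\otimes\phi_i^\alpha\big\|<\zeta,
\end{equation}
where
$$a_i^\alpha=\frac{b-|\gamma_\alpha|-|\gamma_\alpha'|}{n_0}\,\ell(g_0)_i+\ln\big(\|\gamma_\alpha v_i\|\,\|\phi_i\gamma'_\alpha\|\big)$$
does not depend on $j$. Let $O_{\alpha,j}\subset G^0$ be a relatively compact open neighborhood of $s$ on which \eqref{marker} holds. Since $s\in S^b$, we have $\mu^{*b}(O_{\alpha,j})>0$.

\medskip
We next describe products of markers and good elements. Equip $\mathrm P(W_i)$ with the distance $\delta([x],[y])=\|x\wedge y\|/(\|x\|\|y\|)$, and $\mathcal P=\prod_i\mathrm P(W_i)$ with the maximum of these distances. Points of $\mathcal P$ are represented by unit vectors $x_i$. The group $G$ acts by $(gx)_{\tau(g)i}=[gx_i]$. The map $\sigma(g,x)=(\ln\|gx_i\|)_{i\in I}$ satisfies
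\begin{equation}\label{cocycle}
\sigma(gh,x)=\tau(h)^{-1}\sigma(g,hx)+\sigma(h,x).
\end{equation}
Let $B_\alpha\subset\mathcal P$ be the closed ball of radius $\eps/4$ around $v^\alpha=([v_i^\alpha])_i$.

\begin{lemma}\label{step}
Let $s\in O_{\alpha,j}$, let $w$ be $(\alpha,\alpha')$-good, and let $T=sw$. On $B_{\alpha'}$:
\begin{enumerate}
\item $T$ is $\frac14$-Lipschitz and $\delta(Tx,v^\alpha)\le4\zeta/\eps$; in particular $TB_{\alpha'}\subset B_\alpha$;
\item $\sigma(T,\cdot)$ is $K$-Lipschitz for $\|\cdot\|_\infty$;
\item $\big|\sigma(T,x)_i-(a^\alpha+\beta_j)_{\tau(w)i}-\ln|\phi^\alpha_{\tau(w)i}(wx_i)|\big|\le4\zeta/\eps$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and put $i'=\tau(w)i$. On $W_i$, let $\hat T=e^{-(a^\alpha+\beta_j)_{i'}}T/\|w|_{W_i}\|$ and $\phi=\phi_{i'}^\alpha w/\|w|_{W_i}\|$. By \eqref{marker}, $\hat T$ is within $\zeta$ of $\pm v_{i'}^\alpha\otimes\phi$. Hence $\|\hat T\|\le2$ and $\|\bigwedge^2\hat T\|\le2\zeta$.

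Unit vectors satisfy $\min_\pm\|x\pm y\|\le\sqrt2\,\delta([x],[y])$. Since $\|\phi\|\le1$ and $|\phi(v_i^{\alpha'})|\ge\eps$, we get on $B_{\alpha'}$
$$|\phi(x_i)|\ge\eps/2,\qquad\|\hat Tx_i\|\ge\eps/4 .$$
These two numbers differ by at most $\zeta$, which gives 3. Next, $\delta([\hat Tx_i],[v^\alpha_{i'}])\le\zeta/(\eps/4)$, and the Lipschitz constant of $\hat T$ is at most $2\zeta(4/\eps)^2\le1/4$. This gives 1. Finally, $\ln\|\hat Tx_i\|$ has Lipschitz constant at most $(4/\eps)\cdot2\sqrt2\le K$.
\end{proof}

\begin{lemma}\label{chain}
Let $L=T_R\cdots T_1$, where $T_t=s_tw_t$, $s_t\in O_{\alpha_t,j_t}$, and $w_t$ is $(\alpha_t,\alpha_{t-1})$-good. Then $\sigma(L,\cdot)$ is $2K$-Lipschitz on $B_{\alpha_0}$. If $\alpha_0=\alpha_R$, then $L$ has a unique fixed point $x\in B_{\alpha_0}$, and
$$\|\kappa(L)-\sigma(L,x)\|_\infty\le C_0,\qquad\ell(L)=\pi_{\tau(L)}\sigma(L,x),$$
where $C_0$ depends only on $\eps$.
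\end{lemma}

\begin{proof}
By \eqref{cocycle} and Lemma \ref{step}, the Lipschitz constant is at most $K\sum_{t\ge0}4^{-t}\le2K$. The fixed point is given by the contraction principle. The coordinates of $\sigma(L,\cdot)$ oscillate by at most $2K\cdot\eps/2=12$ on $B_{\alpha_0}$. For a unit vector $y\in W_i$, the line spanned by $v_i^{\alpha_0}+\eps y/8$ is within $\eps/4$ of $[v_i^{\alpha_0}]$. By linearity, $\|Ly\|\le24\eps^{-1}e^{12}\|Lx_i\|$, which is the first estimate.

The powers of $L$ are products of the same kind, with the same fixed point. By \eqref{cocycle}, $\sigma(L^{k|F|},x)=k|F|\,\pi_{\tau(L)}\sigma(L,x)$. By the spectral radius formula, $\kappa(L^{k|F|})/(k|F|)\to\ell(L)$. The first estimate, applied to $L^{k|F|}$, gives the equality.
\end{proof}

\section{End of the proof of Theorem \ref{key}}

We show that a conjugate of $L_n$ has, with high probability, the form considered in Lemma \ref{chain}, with many independent switches.

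Let $\nu_{\alpha,j}$ be $\mu^{*b}$ conditioned on $O_{\alpha,j}$, and let $\nu$ be the average of these $M(J+1)$ measures. With $\varpi=\frac12\min\mu^{*b}(O_{\alpha,j})$, we can write $\mu^{*b}=\varpi\nu+(1-\varpi)\nu'$, where $\nu'\le2\mu^{*b}$ is a probability measure. Let $n'=\lfloor n/b\rfloor$. We realize $L_n$ as a product of independent \emph{blocks} $U_{n'}\cdots U_1U_0$, as follows.
\begin{itemize}
\item The block $U_0$ has law $\mu^{*(n-bn')}$.
\item Each position $p\in\{1,\dots,n'\}$ is \emph{marked} with probability $\varpi$, independently. Unmarked blocks have law $\nu'$.
\item At each marked position $p$, we draw a table $(s^p_{\alpha,j})_{\alpha,j}$ with independent entries of laws $\nu_{\alpha,j}$. We then draw an independent uniform \emph{label} $(\alpha_p,j_p)$, and set $U_p=s^p_{\alpha_p,j_p}$.
\end{itemize}
Let $\mathcal E$ be the $\sigma$-field generated by everything except the labels, and let $N$ be the number of marked positions. Markers lie in $G^0$, so $\tau(L_n)$ is $\mathcal E$-measurable.

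Place the positions on a circle, with $0$ following $n'$. For distinct marks $p,p'$, let $w(p,p')$ be the product of the blocks in the open arc running from $p$ to $p'$, with later blocks on the left. Call the pair $(p,p')$ \emph{bad} if $w(p,p')$ is not $(\alpha_{p'},\alpha_p)$-good.

\medskip\noindent\textbf{Deletion procedure.} As long as there is a bad pair $(p,p')$ of remaining marks in which $p'$ is the next remaining mark after $p$, take the one with smallest $p$ and delete both marks. The blocks themselves are not changed. The marks left at the end are the \emph{survivors}, and $R$ is their number.

\medskip
Let $\mathcal G_n$ be generated by $\mathcal E$, the set of survivors, all the $\alpha_p$, and the $j_p$ of the deleted marks.

\begin{lemma}\label{peierls}
\begin{enumerate}
\item Given $\mathcal G_n$, the indices $j_p$ of the survivors are independent and uniform.
\item $\p(R\le N/2\mid\mathcal E)\le2^{-N}$.
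\item For $1\le k\le N$, $\p(\text{the last $k$ marks are deleted}\mid\mathcal E)\le2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every test made by the procedure concerns an open arc containing no survivor, and it involves the two endpoints only through their types $\alpha_p$, $\alpha_{p'}$. Changing the $j_p$ of the survivors therefore does not change the run of the procedure. This proves 1.

Condition on $\mathcal E$. Call a set $Q$ of marks \emph{cancellable} if it can be partitioned into bad ordered pairs such that, for any two of them, the closed arcs are disjoint or one lies in the interior of the other.

Such a pairing is determined by its set of first endpoints, by matching parentheses. So $Q$ has at most $2^{|Q|}$ pairings of this shape. Fix one, and examine its pairs in order of increasing arc length. The endpoints $p,p'$ of a pair lie in none of the closed arcs examined before. Given all the other labels, $w(p,p')$ and the outcomes for the earlier pairs are known, while $(\alpha_{p'},\alpha_p)$ is uniform. By \eqref{schottky}, the pair is bad with conditional probability at most $2^{-10}$. Hence
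$$\p(Q\text{ is cancellable}\mid\mathcal E)\le2^{|Q|}\,(2^{-10})^{|Q|/2}=16^{-|Q|}.$$

When a pair is deleted, all the marks inside its arc have already been deleted. So the set of deleted marks is cancellable, and so is each maximal cyclic run of deleted marks. The probability in 2 is thus at most $2^N16^{-N/2}=2^{-N}$. At most $k'$ cyclic runs of $k'$ marks contain the last mark, so the probability in 3 is at most $\sum_{k'\ge k}k'16^{-k'}\le2^{-k}$.
\end{proof}

Suppose that $R\ge2$. Let $p_1<\dots<p_R$ be the survivors and put $p_0=p_R$. From now on $\alpha_t,j_t$ stand for $\alpha_{p_t},j_{p_t}$. Set
$$w_t=w(p_{t-1},p_t),\qquad T_t(j)=s^{p_t}_{\alpha_t,j}\,w_t,\qquad T_t=T_t(j_t),\qquad w'=U_{n'}\cdots U_{p_R+1}.$$
The matrices $w_t$, $T_t(j)$ and $w'$ are $\mathcal G_n$-measurable. Each $w_t$ is $(\alpha_t,\alpha_{t-1})$-good, because the procedure has stopped. Moreover
\begin{equation}\label{conj}
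L_n=w'Lw'^{-1},\qquad L=T_R\cdots T_1,
\end{equation}
and Lemma \ref{chain} applies to $L$. Let $x$ be its fixed point.

\begin{proof}[Proof of Theorem \ref{key}(i)]
When $R\ge2$, \eqref{conj} gives
$$\ell(L_n)=\tau(w')\ell(L),\qquad\|\kappa(L_n)-\tau(w')\kappa(L)\|_\infty\le2l_W(w'),\qquad\pi_{\tau(L_n)}\tau(w')=\tau(w')\pi_{\tau(L)}.$$
By Lemma \ref{chain}, $\|\ell(L_n)-\pi_{\tau(L_n)}\kappa(L_n)\|_\infty\le C_0+2l_W(w')$. In all cases the left side is at most $2l_W(L_n)$.

Give an unmarked block $U$ (including $U_0$) the weight $l_W(U)$, and a marked block the constant weight $\sup_{\alpha,j}\sup_{O_{\alpha,j}}l_W$. For $k<N$, let $\Sigma_k$ be the total weight of the blocks after the $(k+1)$-th mark from the end. For $k\ge N$, let it be the total weight of all blocks. These variables are $\mathcal E$-measurable. Let $k_*$ be the number of marks after the last survivor if $R\ge2$, and $k_*=N$ otherwise. The inequality of (i) then holds with the $\mathcal G_n$-measurable variable
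$$D_n=C_0+2\Sigma_{k_*}.$$
By Lemma \ref{peierls}, $\p(k_*=k\mid\mathcal E)\le2^{1-k}$ for every $k$.

Read the blocks from the end, and prolong them by independent copies. This shows that $\Sigma_k$ is stochastically dominated, uniformly in $n$, by $\Sigma_k^*=\xi_0+\xi_1+\dots+\xi_{k+1}$. Here $\xi_0$ has the law of $l_W(X_1)+\dots+l_W(X_b)$, and each other $\xi_t$ is the weight of a geometric number of unmarked blocks and one marked block. Therefore
$$\p(D_n>t)\le\Psi(t):=\sum_{k\ge0}2^{1-k}\,\p(C_0+2\Sigma_k^*>t).$$
This function decreases to $0$. If $\mu$ has a moment of order one, so has $\nu'$. Then $\E\Sigma_k^*=O(k+1)$, and $\Psi$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(ii)]
Let $\Omega_n=\{R\ge\max(2,\varpi n'/4)\}$. By Hoeffding's inequality for $N$ and Lemma \ref{peierls}, $\p(\Omega_n^c)\le Ce^{-cn}$. We work on $\Omega_n$, conditionally on $\mathcal G_n$, with $\theta\in\Theta\setminus\{0\}$ fixed by $\tau(L_n)$.

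The vector $\theta_1=\tau(w')^{-1}\theta$ is fixed by $\tau(L)$. By \eqref{conj} and Lemma \ref{chain},
$$\langle\theta,\ell(L_n)\rangle=\langle\theta_1,\sigma(L,x)\rangle .$$
Put $\theta_t=\tau(w_{t-1}\cdots w_1)\theta_1$. These vectors lie in $\Theta$, satisfy $|\theta_t|=|\theta|$, and do not depend on the indices $j_t$. By \eqref{cocycle},
$$\langle\theta_1,\sigma(L,y)\rangle=\sum_{t=1}^R\big\langle\theta_t,\sigma(T_t,T_{t-1}\cdots T_1y)\big\rangle .$$

The point $x$ depends on all the $j_t$. To remove this dependence, let $R'=\lfloor R/2\rfloor$ and condition also on the $j_t$ with $t>R'$. This fixes $A=T_R\cdots T_{R'+1}$ and the point $y_*=Av^{\alpha_{R'}}\in B_{\alpha_0}$. Both $x$ and $y_*$ lie in $AB_{\alpha_{R'}}$, which has diameter at most $2^{-R}$. By Lemma \ref{chain},
\begin{equation}\label{freeze}
\big|\langle\theta,\ell(L_n)\rangle-\langle\theta_1,\sigma(L,y_*)\rangle\big|\le2K|\theta|\,2^{-R}.
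\end{equation}
For a Lipschitz function $\varphi:B_{\alpha_t}\to\mathbb C$, define on $B_{\alpha_{t-1}}$
$$P_t\varphi(y)=\frac1{J+1}\sum_{j=0}^Ju_j(y),\qquad u_j(y)=e^{\ii\langle\theta_t,\sigma(T_t(j),y)\rangle}\varphi(T_t(j)y).$$
By Lemma \ref{peierls}, the conditional expectation of $e^{\ii\langle\theta_1,\sigma(L,y_*)\rangle}$ equals $P_1\cdots P_{R'}\varphi_A(y_*)$, where $\varphi_A=e^{\ii\langle\theta_{R'+1},\sigma(A,\cdot)\rangle}$. We use the norm
$$\|\varphi\|_\theta=\max\Big\{\sup|\varphi|,\ \frac{\mathrm{Lip}(\varphi)}{4K|\theta|}\Big\}.$$
Lemma \ref{chain} gives $\|\varphi_A\|_\theta\le1$. We claim that
\begin{equation}\label{contract}
\|P_t\varphi\|_\theta\le(1-c_1|\theta|^2)\|\varphi\|_\theta,\qquad c_1=\frac{c_0^2}{64(J+1)} .
\end{equation}
Note that $c_0|\theta|\le2$ by \eqref{nonlattice}. Assume $\|\varphi\|_\theta\le1$. By Lemma \ref{step},
$$\mathrm{Lip}(P_t\varphi)\le K|\theta|+\tfrac14\cdot4K|\theta|=2K|\theta| .$$
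So the Lipschitz part of $\|P_t\varphi\|_\theta$ is at most $1/2\le1-c_1|\theta|^2$.

For the supremum, use \eqref{nonlattice} to choose $j\ge1$ such that $\vartheta=\langle\tau(w_t)\theta_t,\beta_j\rangle$ satisfies $|e^{\ii\vartheta}-1|\ge c_0|\theta|$. By Lemma \ref{step}, for $y\in B_{\alpha_{t-1}}$,
$$\big\|\sigma(T_t(j),y)-\sigma(T_t(0),y)-\tau(w_t)^{-1}\beta_j\big\|_\infty\le8\zeta/\eps,\qquad\delta\big(T_t(j)y,T_t(0)y\big)\le8\zeta/\eps .$$
With \eqref{zeta}, and writing $u_j$ for $u_j(y)$, this gives
$$|u_j-e^{\ii\vartheta}u_0|\le(8\zeta/\eps)(1+4K)|\theta|\le c_0|\theta|/4 .$$
If $|u_0|\ge1/2$, then $|u_j-u_0|\ge c_0|\theta|/4$. Since $|u_0|,|u_j|\le1$, the parallelogram identity yields $|u_0+u_j|\le2-c_0^2|\theta|^2/64$. If $|u_0|<1/2$, then $|u_0+u_j|\le3/2$ and the same bound holds. The other $J-1$ terms have modulus at most one, so \eqref{contract} follows.

Combining \eqref{freeze} and \eqref{contract}, and integrating over the $j_t$ with $t>R'$, we obtain on $\Omega_n$
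$$\big|\E\big[e^{\ii\langle\theta,\ell(L_n)\rangle}\,\big|\,\mathcal G_n\big]\big|\le(1-c_1|\theta|^2)^{\lfloor R/2\rfloor}+2K|\theta|\,2^{-R}.$$
Since $R\ge\varpi n'/4$ and $\Theta$ is bounded, the right side is at most $Ce^{-cn|\theta|^2}$.
\end{proof}

We close with two walks on monomial matrices, which show that none of the operations in Theorem \ref{clt} can be dropped.

\begin{example}\label{ex}
(a) Let $X_1=P\,\mathrm{diag}(e^{\xi_1},\dots,e^{\xi_d})$, where $P$ is a uniform permutation matrix and the $\xi_k$ are standard Gaussian variables, all independent. Then $L_n$ has the same form, with variances $n$. A cycle of the permutation contributes eigenvalues whose modulus is the geometric mean of the entries along that cycle. So for every $n$, the vector $(\ln\rho_k(L_n)/\sqrt n)_k$ has exactly the law of $(A_\varsigma Y)^\downarrow$, with $Y$ standard Gaussian and $\varsigma$ uniform on the symmetric group.

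(b) In the counterexample of \cite{A}, $S=\{s,sa\}$, where $s$ is the rotation by $\pi/2$ and $a=\mathrm{diag}(t,t^{-1})$ with $t>1$. Here $F=\Z/2\Z$, $q=2$, $H$ is trivial, $\varsigma_0$ is the transposition and $Y=(Y_1,-Y_1)$. Theorem \ref{clt} gives the limit $(|Y_1|,-|Y_1|)$ at even times and $0$ at odd times. The group $\Delta$ is the lattice $\Z\ln a$, and $\Delta_f=\{0\}$ for $f\neq1$. Thus both the lattices and the dependence on $f$ in Theorem \ref{general} are needed.
\end{example}

\end{document}
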